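\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lame}{\lambda_{\mathrm e}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}

\title{Extended and Localised Top Eigenvectors\\ of Weighted Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cavity method predicts the largest eigenvalue of a sparse random graph and the density of its top eigenvector's components. For graphs with prescribed degrees at most $b+1$ and positive bounded weights, we prove that these predictions hold above an explicit threshold and fail below it, and we go beyond leading order on both sides. In the extended phase, $O(\ln N)$ cavity iterations give \emph{every} component of the eigenvector up to an error $N^{-c}$. The density has a tail lighter than Gaussian, with an explicit exponent $\theta>2$. The largest component in each degree class is of order $(\ln N)^{1/\theta}$, and we find it up to a factor $1+o(1)$. In the localised phase, with the largest weight scaled to one, the top eigenvalue is $2\sqrt b\cos[\pi/(\log_b\ln N+O(1))]$ and the eigenvector lives on polylogarithmically many nodes. The truncated Poisson graphs on which the cavity method has been tested belong to this second phase.
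\end{abstract}

\tableofcontents

\section{Introduction}

The top eigenpair of a weighted adjacency matrix governs the onset of spreading and synchronisation on a network, ranks its nodes, and defines the maximal entropy random walk on it \cite{Burda}. In each of these problems it matters whether the eigenvector is spread over the network or sits on a few nodes. The nodes of highest rank are described by its extreme components, which a limiting density does not capture.

When the mean degree grows with the size $N$, the top eigenvector can be analysed perturbatively \cite{Dionigi}. In very sparse Erd\H{o}s--R\'enyi graphs, the edge of the spectrum is instead produced by hubs of diverging degree \cite{KS,ADK,HM}. Neither mechanism is available when the degrees are bounded. In that regime the cavity and replica treatment was initiated by Kabashima, Takahashi and Watanabe \cite{KTW,KT,Takahashi}. Susca, Vivo and K\"uhn \cite{SVK} developed it for general bounded degrees and weights. They obtained self-consistency equations for the largest eigenvalue and for the density of the eigenvector's components, resolved by degree. The same scheme has since been applied to diluted Wishart matrices \cite{Budnick}. These derivations are not rigorous.

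Rare regions can invalidate them. Kabashima and Takahashi \cite{KT} argued that a ball of radius $n$ made of nodes of maximal degree $\Delta$ pushes the top eigenvalue to within $O(n^{-2})$ of $2\sqrt{\Delta-1}$. This is Lifshitz's mechanism, used for lattice Perron vectors in \cite{Burda} and for the density of states on the Bethe lattice in \cite{BST,BS,HS}. Tapias, Gr\"uger, K\"uhn and Sollich \cite{TGKS} showed numerically, for the Anderson model, that the criterion of \cite{SVK} fails when the top eigenvector is localised. They left the description of its components as an open problem.

We treat both regimes rigorously for positive weights, unweighted graphs included. Above the threshold, we strengthen the prediction of \cite{SVK} from a statement about a density to one about each of the $N$ components, and we deduce the asymptotics of the largest ones. The closest result we know of this kind concerns the extreme stationary probabilities of random walks on \emph{directed} graphs \cite{CQ}, where the eigenvalue is known in advance. Our tail function is modelled on that of the Galton--Watson martingale limit \cite{Harris,BB}, but here the weights of the branching recursion are Green functions, which depend on the whole subtree. Below the threshold, we find the finite-size correction to the eigenvalue with its sharp constant and prove localisation. This needs no density for the weights.

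Section~\ref{sec:form} defines the model and states the results. Section~\ref{sec:cav} sets up the cavity equations on a finite graph. Sections~\ref{sec:ext} and~\ref{sec:loc} deal with the extended and localised phases. Section~\ref{sec:app} applies the results to the examples of \cite{SVK}, and Section~\ref{sec:concl} lists what remains open. Two auxiliary lemmas are proved in the appendices.

\section{Formulation of the problem}\label{sec:form}

Fix a degree distribution $p$ on $\{0,\dots,\Delta\}$, with $\Delta\ge3$ and $p(\Delta)>0$. Put
\[
b=\Delta-1,\qquad \lame=2\sqrt b,\qquad r(k)=kp(k)/\langle k\rangle,\qquad \bar b=\sum_k r(k)(k-1).
\]
We take a uniformly random simple graph on $N$ nodes with prescribed degrees $k_i$. The number of nodes of degree $k$ is $Np(k)+O(N^{2/3})$, and is zero if $p(k)=0$. Let $J_{ij}=c_{ij}K_{ij}$, where $(c_{ij})$ is the adjacency matrix. The symmetric weights $K_{ij}$ are i.i.d.\ copies of a positive bounded variable $K$, scaled so that its upper edge is $1$. We assume that for some $c,\nu>0$
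\begin{equation}\label{eq:K}
\PP(K\ge1-\delta)\ge c\,\delta^{\nu}\qquad(0<\delta\le1).
\end{equation}
This allows $K\equiv1$. We exclude only the trivial case in which both $r(\Delta)=1$ and $K\equiv1$, so that $\bar b\,\E K<b$.

Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $J$, and let $v\ge0$ be a top eigenvector with $\|v\|^2=N$. We want to find:
\begin{itemize}
\item the typical value of $\lambda_1$, with its finite-size error;
\item the individual components $v_i$, and in particular the largest ones.
\end{itemize}
We write ``whp'' for ``with probability tending to one''. The constants $c,C>0$ do not depend on $N$ and may change from line to line.

Consider the distributional equations
\begin{equation}\label{eq:rde}
G=\Big(z-\sum_{l=1}^{k-1}K_l^2G_l\Big)^{-1},\qquad Y=G\Big(\epsilon+\sum_{l=1}^{k-1}K_lY_l\Big).
\end{equation}
Here $k\sim r$, the $K_l$ are copies of $K$, the pairs $(G_l,Y_l)$ are copies of $(G,Y)$, and all of these are independent. For $\epsilon=0$ they are the equations of \cite{KTW,SVK}, whose fields are $\omega=1/G$ and $h=Y/G$. The predicted component at a node of degree $k$ is
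\begin{equation}\label{eq:uk}
u_k=\frac{\sum_{l=1}^kK_lY_l}{z-\sum_{l=1}^kK_l^2G_l},\qquad\text{normalised by}\quad\sum_kp(k)\,\E u_k^2=1 .
\end{equation}

Let $\TT$ be the weighted Galton--Watson tree with root $o$ and offspring number $k-1$, $k\sim r$. For $z\ge\lame$, let $G_y(z)$ be the Green function at $y$ of the subtree rooted at $y$. It is the generating function, in $1/z$, of the closed walks in that subtree. It is therefore dominated term by term by the same function for the $b$-ary tree with unit weights:
\[
\frac1z\le G_y(z)\le g(z):=\frac{z-\sqrt{z^2-4b}}{2b},\qquad \frac1{g(z)}=z-bg(z).
\]
With $K_y$ the weight of the edge above $y$, define
\begin{equation}\label{eq:Gamma}
Z_n(z)=\sum_{|x|=n}\ \prod_{o<y\le x}K_yG_y(z),\qquad \Gamma(z)=\limsup_{n\to\infty}\,(\E Z_n(z))^{1/n}.
\end{equation}
Thus $\Gamma$ is the growth rate of the mean of the $h$-fields under \eqref{eq:rde}. Clearly
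\begin{equation}\label{eq:Gbounds}
\bar b\,\E K/z\le\Gamma(z)\le\bar b\,\E K\,g(z).
\end{equation}
For $z<z'$, the walk expansion gives $0\le G_y(z)-G_y(z')\le g(z)-g(z')$ and $z'G_y(z')\le zG_y(z)$. Hence $\Gamma$ is continuous and strictly decreasing on $[\lame,\infty)$. The phase is decided by $\Gamma(\lame)$.

If $\Gamma(\lame)>1$, let $\Lambda>\lame$ be the root of $\Gamma(\Lambda)=1$, and set
\[
g=g(\Lambda),\qquad \kappa=bg^2,\qquad g_k=\frac1{\Lambda-kg},\qquad \theta=\frac{\ln b}{\ln(bg)} .
\]
Then $\kappa<1$, and $bg>1$ by \eqref{eq:Gbounds}. So $2<\theta<\infty$, and $\Lambda=b^{1/\theta}+b^{1-1/\theta}$.

\begin{theorem}[extended phase]\label{thm:ext}
Let $\Gamma(\lame)>1$.
\begin{enumerate}
\item[(a)] At $z=\Lambda$, $\epsilon=0$, equations \eqref{eq:rde}--\eqref{eq:uk} have a solution $q$ with $0<G\le g$, $Y\ge0$ and $\E e^{sY}<\infty$ for all $s$.
\item[(b)] Take any such $q$ and any sufficiently small $a>0$. Start the single-instance recursion \eqref{eq:msg}, with $z=\Lambda$ and zero source, from independent samples of $q$. Let $f$ be its output \eqref{eq:out} after $\lfloor a\ln N\rfloor$ steps. Then, for some $c>0$, whp
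\[
|\lambda_1-\Lambda|\le N^{-c},\qquad \max_{1\le i\le N}|v_i-f_i|\le N^{-c}.
\]
The empirical law of the $v_i$ with $k_i=k$ converges in probability, with all its moments, to the law of $u_k$.
\item[(c)] The limit $\Psi(s)=\lim_n b^{-n}\ln\E\exp(g^{-n}sY)$ exists for $s\ge0$. Its Legendre transform $I(y)=\sup_{s\ge0}[sy-\Psi(s)]$ equals $y^\theta$ times a positive continuous function of $\ln y$ with period $\ln(bg)$. For each $k\ge1$ with $p(k)>0$,
\begin{align}
-\ln\PP(u_k>y)&\sim k\,I\Big(\frac{y}{kg_k}\Big)\qquad(y\to\infty),\label{eq:tail}\\
\max_{i:\,k_i=k}v_i&=(1+o(1))\,kg_k\,I^{-1}\Big(\frac{\ln N}{k}\Big)\asymp(\ln N)^{1/\theta}\qquad\text{whp}.\label{eq:max}
\end{align}
\end{enumerate}
\end{theorem}

\begin{theorem}[localised phase]\label{thm:loc}
Let $\Gamma(\lame)<1$ and $\ell=\log_b\ln N$. Then whp
\begin{equation}\label{eq:lif}
\lambda_1=2\sqrt b\,\cos\frac{\pi}{\ell+O(1)}
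=2\sqrt b-\frac{\pi^2\sqrt b\,(\ln b)^2}{(\ln\ln N)^2}+O\big((\ln\ln N)^{-3}\big).
\end{equation}
Moreover, whp a set of at most $(\ln N)^C$ nodes carries at least a fraction $1-1/\ln N$ of $\|v\|^2$. In the critical case $\Gamma(\lame)=1$, we still have $\lambda_1\to2\sqrt b$ in probability.
\end{theorem}

In the localised phase the limiting density of the components is therefore $\delta(u)$, and the largest component is at least $\sqrt N/(\ln N)^{C}$.

\section{Cavity approach}\label{sec:cav}

\subsection{Single instance}

The \emph{children} of a directed edge $e=(i,j)$ are the edges $e'=(j,l)$ with $l\ne i$. Descendants are counted with multiplicity, as non-backtracking walks. For a source vector $(\epsilon_i)$, the single-instance equations and their output are
\begin{align}
G_e&=\Big(z-\sum_{e'}K_{e'}^2G_{e'}\Big)^{-1},& Y_e&=G_e\Big(\epsilon_j+\sum_{e'}K_{e'}Y_{e'}\Big),\label{eq:msg}\\
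G_i&=\Big(z-\sum_{e=(i,\cdot)}K_e^2G_e\Big)^{-1},& f_i&=G_i\Big(\epsilon_i+\sum_{e=(i,\cdot)}K_eY_e\Big).\label{eq:out}
\end{align}
They solve a linear system exactly, even on a graph with cycles. Let $\bar e=(j,i)$. Separating the term $e$ in \eqref{eq:out} gives
\[
f_i\,(1-K_e^2G_eG_{\bar e})=Y_{\bar e}+K_eG_{\bar e}Y_e .
\]
Together with the same identity for $j$, this yields $f_j=Y_e+K_eG_ef_i$. Substituting in \eqref{eq:out}, we get
\begin{equation}\label{eq:lin}
((z-J)f)_i=\epsilon_i .
\end{equation}
We always have $c\le G_e\le1-c$ and $G_i\le C$. So if \eqref{eq:msg} holds up to an error $\delta$, and $Y_e\le M$ with $M\ge1$, the same computation gives \eqref{eq:lin} up to an error $CM\delta$.

We also use the following consequence of positivity, obtained by taking the scalar product with $v$:
\begin{equation}\label{eq:pos}
f\ge0\ \text{ and }\ (z-J)f>0\ \text{ entrywise}\quad\Longrightarrow\quad\lambda_1<z .
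\end{equation}
In that case $(z-J)^{-1}$ has non-negative entries.

\subsection{Thermodynamic limit $N\to\infty$}

We estimate probabilities in the model where half-edges are paired uniformly. As the degrees are bounded, the pairing is simple with probability bounded away from zero. Hence whp statements carry over, and deterministic arguments may assume that the graph is simple. Set
\[
R=\lfloor a\ln N\rfloor,\qquad D=\Delta^{4R+2},\qquad M=\ln^2N,
\]
with $0<a<1$ so small that $D\le N^{1/10}$. We use three standard facts.

\smallskip\noindent\textbf{(P1) Exploration.} While $O(N^{1/10})$ half-edges have been paired, the next one reaches a new node of degree $k$ with probability $r(k)(1+O(N^{-1/3}))$. Call it a \emph{collision} if it reaches an old node. For one or two explorations to depth at most $4R$, a collision has probability $O(D^2/N)$. On the event of no collision, the weighted trees found have density $1+O(N^{-1/5})$ with respect to independent Galton--Watson trees. Two collisions have probability $o(1/N)$, so whp every ball of radius $4R$ contains at most one cycle.

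\smallskip\noindent\textbf{(P2) Clean edges.} Call $e=(i,j)$ \emph{clean} if $e$ and its descendants to depth $R+1$ end at distinct nodes, all different from $i$. In a ball with one cycle, an edge pointing away from the cycle is clean. Hence whp, for every $e$ and every $n\le R+1$, \emph{at most two of the depth-$n$ descendants of $e$ are not clean}.

Suppose now that non-negative numbers satisfy $y^t_e\le w+g\sum_{e'}y^{t-1}_{e'}$ with $g\le1/\sqrt2$. Expanding only along the edges that are not clean gives, for $n\le\min(t,R+1)$,
\begin{equation}\label{eq:unroll}
y^t_e\le C(w+y_*)+2g^ny_{**}.
\end{equation}
Here $y_*$ is the largest $y^{t-s}_{e'}$ over the clean descendants $e'$ at depths $s\le n$, and $y_{**}$ is the largest $y_{e'}^{t-n}$ at depth $n$. The constant $C$ does not depend on $a$.

\smallskip\noindent\textbf{(P3) Sparsity.} For each $\delta>0$ there is $\alpha>0$ such that whp every set of $n\le\alpha N$ nodes spans at most $(1+\delta)n$ edges. Indeed, the expected number of violating sets of size $n$ is at most $\binom Nn2^{\Delta n}(Cn/N)^{(1+\delta)n}\le(C(n/N)^\delta)^n$.

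\section{Extended phase}\label{sec:ext}

Throughout this section $\Gamma(\lame)>1$.

\subsection{Typical largest eigenvalue}

By (P1), the spectral measure of $J$ in the vector $\one/\sqrt N$ converges in probability to a deterministic measure $\mu$. Its moment $\mu_t$ is the mean total weight of the walks of length $t$ from the root of a tree with root degree $k\sim p$ and branches distributed as $\TT$. For $z>\lame$ and $\epsilon>0$, iterating \eqref{eq:rde} on $\TT$ from $Y=0$ gives an increasing sequence with limit $Y=\epsilon G_o\sum_nZ_n(z)$. Split each walk at its last visits to the nodes on the path to its endpoint. This gives
\begin{equation}\label{eq:susc}
\epsilon\sum_t\mu_tz^{-t-1}=\E\,\frac{\epsilon+\sum_{l\le k}K_lY_l}{z-\sum_{l\le k}K_l^2G_l}\asymp\epsilon+\E Y .
\end{equation}
The series converges for $z>\Lambda$ and diverges for $\lame<z<\Lambda$. So the largest modulus in the support of $\mu$ is $\Lambda$. Since $\|J\|=\lambda_1$, it follows that
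\begin{equation}\label{eq:lower}
\lambda_1\ge\Lambda-o(1)\quad\text{whp}.
\end{equation}
Let $q_\epsilon$ be the law of this solution $(G,Y)$ at $z=\Lambda+\epsilon$, for $0<\epsilon\le1$. The left side of \eqref{eq:susc} is then at most $1$, so $\E Y\le C$ uniformly in $\epsilon$.

\begin{lemma}\label{lem:exp}
There is $s_0>0$ such that $\E e^{s_0Y}\le C$ under $q_\epsilon$, uniformly in $\epsilon$.
\end{lemma}
\begin{proof}
The iterates $Y^t$ have bounded means. Moreover $Y^{t+1}$ is stochastically smaller than $g(1+\sum_{l=1}^bY_l^t)$, with independent terms. Let $F(x)=e^x-1-x$, which is increasing for $x\ge0$. Suppose that $\E F(sY^t)\le As^2$ for $0\le s\le1/A$, where $A\ge1$. Then
\begin{align*}
\E F(sY^{t+1})&\le e^{sg}\big(1+sg\E Y^t+\E F(sgY^t)\big)^b-1-sg(1+b\E Y^t)\\
&\le b\,\E F(sgY^t)+C_0s^2\le(\kappa A+C_0)s^2,
\end{align*}
with $C_0\ge1$ independent of $A$. Take $A=C_0/(1-\kappa)$, use induction on $t$, and let $t\to\infty$.
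\end{proof}

\begin{lemma}\label{lem:bp}
Let $z=\Lambda+\epsilon$ with $0\le\epsilon\le1$. Take a solution of \eqref{eq:rde} with $0<G\le g$, $Y\ge0$ and $\E e^{s_0Y}\le C$. Iterate \eqref{eq:msg} with $\epsilon_i\equiv\epsilon$ for $R$ steps, starting from independent samples of this solution. Then whp, uniformly in $\epsilon$, the output satisfies
\[
0\le f_i\le CM,\qquad \|(z-J)f-\epsilon\one\|_\infty\le\delta_N:=N^{-c},
\]
where $c>0$ depends only on $a$ and $\kappa$.
\end{lemma}
\begin{proof}
The bound $G_e^t\le g$ is preserved by the iteration, and $\|G^{t+1}-G^t\|_\infty\le\kappa^t$.

For clean $e$ and $t\le R+1$, the pair $(G^t_e,Y_e^t)$ has the stationary law, up to the density in (P1). So whp all these $Y_e^t$, and all initial values, are at most $M$. By \eqref{eq:unroll}, $Y_e^t\le CM$ for every $e$ and $t\le R+1$.

Next let $e$ be clean and $R/2\le t\le R$. By (P1) we may work on $\TT$, and we condition on its first $t$ generations. Then $Y^t_e$ and $Y_e^{t+1}$ are the same function of two families of boundary pairs, each i.i.d.\ with the stationary law. Condition also on all boundary values of $Y$ being at most $M$. This event fails with probability $o(N^{-2})$, and conditioning on it preserves independence within each family.

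At height $n$ above the boundary we have $Y\le CM(bg)^n$. If one boundary pair is changed, its ancestor at height $n$ has $|\delta G_n|\le g^{2n}$, and
\[
|\delta Y_n|\le g|\delta Y_{n-1}|+CMg^{2n}(bg)^n=g|\delta Y_{n-1}|+CMg^n\kappa^n .
\]
Thus the root value changes by at most $CMg^t$. The squares of these bounds sum to at most $CM^2\kappa^t$. By the bounded differences inequality \cite{McD},
\[
|Y_e^{t+1}-Y_e^t|\le CM\kappa^{t/2}\ln N
\]
except with probability $o(N^{-2})$. So whp this holds for all clean $e$ and all such $t$.

For arbitrary $e$, the differences $y_e^t=|Y_e^{t+1}-Y_e^t|$ satisfy $y_e^t\le CM\kappa^t+g\sum_{e'}y_{e'}^{t-1}$. Applying \eqref{eq:unroll} with $t=R$ and $n=\lfloor R/2\rfloor$ gives $y_e^R\le N^{-c'}$ for some $c'>0$. The approximate form of \eqref{eq:lin} finishes the proof.
\end{proof}

Apply Lemma~\ref{lem:bp} to $q_\epsilon$ with $\epsilon=\delta_N^{1/2}$. Its output $\tilde f\le CM$ satisfies $(\Lambda+\epsilon-J)\tilde f\ge\epsilon\one/2$. By \eqref{eq:pos}, whp
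\begin{equation}\label{eq:Q}
\lambda_1<\Lambda+\epsilon,\qquad Q:=\epsilon(\Lambda+\epsilon-J)^{-1}\ge0,\qquad \|Q\one\|_\infty\le CM .
\end{equation}
With \eqref{eq:lower}, this shows that $\lambda_1\to\Lambda$. The next lemma is proved in Appendix~\ref{app:gap}.

\begin{lemma}\label{lem:gap}
There is $\gamma>0$ such that whp $\lambda_2\le\lambda_1-\gamma$ and $(v,\one)\ge\gamma N$.
\end{lemma}

\subsection{Density of the top eigenvector's components}

\emph{Proof of Theorem~\ref{thm:ext}(a).} Lemma~\ref{lem:gap} and $\lambda_1\to\Lambda$ give $\mu(\{\Lambda\})\ge\gamma^2$. By \eqref{eq:susc}, $\E Y\ge c$ under $q_\epsilon$ for small $\epsilon$. By Lemma~\ref{lem:exp}, a subsequence of the $q_\epsilon$ converges as $\epsilon\to0$, and the limit has $\E Y>0$ and $\E e^{s_0Y}<\infty$. It solves \eqref{eq:rde} at $z=\Lambda$, $\epsilon=0$, by continuity. Rescaling $Y$ gives the normalisation \eqref{eq:uk}. Finally, $\psi(s)=\ln\E e^{sY}$ satisfies
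\begin{equation}\label{eq:psi}
\psi(s)\le b\,\psi(gs)\qquad(s\ge0),
\end{equation}
because $Y\le g\sum_lY_l$. So $\psi$ is finite everywhere.\qed

\medskip\noindent\emph{Proof of Theorem~\ref{thm:ext}(b).} Lemma~\ref{lem:bp}, applied to $q$ with zero source, gives $\|f\|_\infty\le CM$ and $\|(\Lambda-J)f\|_\infty\le\delta_N$.

If the exploration from $i$ to depth $R+1$ has no collision, then $f_i$ has the law of $u_{k_i}$ up to the density in (P1). The same holds jointly for two nodes. Whp at most $N^{1/2}$ nodes have a collision. Chebyshev's inequality, after truncation at $CM$, therefore gives whp
\[
\|f\|^2=N(1+O(N^{-c})).
\]
It also gives the convergence of the empirical law and moments of $f$ in each degree class. The Rayleigh quotient of $f$ is $\Lambda+O(\delta_N)$. With \eqref{eq:Q}, this proves $|\lambda_1-\Lambda|\le N^{-c}$.

It remains to compare $f$ with $v$ entry by entry. Take $Q$ and $\epsilon=\delta_N^{1/2}$ from \eqref{eq:Q}. The norm of $Q$ on $\ell^\infty$ is at most $CM$, and $Qf-f=-\epsilon^{-1}Q(\Lambda-J)f$. Hence
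\[
\|Q^nf-f\|_\infty\le n(CM)^n\epsilon .
\]
On the orthogonal complement of $v$, Lemma~\ref{lem:gap} bounds the $\ell^2$ norm of $Q$ by $\epsilon/\gamma$. Fix a constant $n$ such that $\epsilon^n\le N^{-2}$. Then $Q^nf$ is within $1/N$ of $\beta v$, for some $\beta\ge0$. So $\|f-\beta v\|_\infty\le N^{-c}$. Comparing $\ell^2$ norms gives $\beta=1+O(N^{-c})$. Since $\|f\|_\infty\le CM$, the claim follows after decreasing $c$.\qed

\subsection{Tail of the density and largest components}

We now prove Theorem~\ref{thm:ext}(c). By \eqref{eq:psi}, the functions $\psi_n(s)=b^{-n}\psi(g^{-n}s)$ decrease in $n$. Their limit $\Psi$ is convex and non-decreasing, with
\[
\Psi(0)=0,\qquad \Psi\le\psi,\qquad \Psi(s/g)=b\Psi(s).
\]

\paragraph{Nearly regular trees.} Fix $1\le k\le\Delta$ and $0<\delta\le1/2$. Unfold \eqref{eq:uk} for $m$ generations, with i.i.d.\ pairs $(G_x,Y_x)\sim q$ in generation $m$. Let $\mathcal E$ be the event that
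\begin{itemize}
\item all nodes in generations $1,\dots,m-1$ have $b$ children;
\item for $0\le j<m$, the edges entering generation $m-j$ have weights at least $1-\delta2^{-j}$.
\end{itemize}
Generation $m$ then has $n_m=kb^{m-1}$ nodes. By \eqref{eq:K}, $\PP(\mathcal E)\ge e^{-C_\delta n_m}$.

Let $\xi_j$ be the largest value of $g-G$ in generation $m-j$. The identity $g-G=gG(bg-\sum_lK_l^2G_l)$ shows that $\xi_{j+1}\le\kappa(\xi_j+2\delta2^{-j})$ on $\mathcal E$. Hence $\sum_j\xi_j\le C(\xi_0+\delta)$. The root factor differs from $g_k$ by at most $C(\xi_{m-1}+\delta)$. Multiplying along paths, we find on $\mathcal E$
\begin{equation}\label{eq:skel}
u_k\ge c\,g^{m-1}\sum_xY_x\ \text{ always},\qquad u_k\ge(1-C\delta)\,g_kg^{m-1}\sum_xY_x\ \text{ if }\xi_0\le\delta .
\end{equation}

With probability $r(\Delta)$, the equations \eqref{eq:rde} are the case $k=b$ of this construction. This has two consequences. First, $\PP(G\ge g-\delta)>0$ for every $\delta$, because $\xi_{m-1}\to0$ as $m\to\infty$. Second, the law of large numbers gives $\PP(Y\ge c(bg)^m)\ge e^{-Cb^m}$, so that $\Psi(s)\ge cs-C$. By scaling, $\Psi(s)\asymp s^{\theta/(\theta-1)}$ on $(0,\infty)$.

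It follows that $I$ is convex, finite and positive on $(0,\infty)$, with $I(0)=0$ and $I(bgy)=bI(y)$. This is the stated periodicity. Let $\psi^*(y)=\sup_{s\ge0}[sy-\psi(s)]$. Then $b^{-n}\psi^*((bg)^ny)=\psi_n^*(y)$ increases to $I(y)$. Dini's theorem, applied over one period, gives $\psi\sim\Psi$ and $\psi^*\sim I$ at infinity.

\paragraph{Proof of \eqref{eq:tail}.} Since $u_k\le g_k\sum_{l\le k}Y_l$, Chernoff's bound gives $\PP(u_k>y)\le\exp[-k\psi^*(y/(kg_k))]$. This is the required upper bound on the probability.

For the lower bound, put $\psi_\delta(s)=\ln\E[e^{sY};G\ge g-\delta]$, with $\delta<g$. On the event $G<g-\delta$ we have $Y\le(g-\delta)\sum_lY_l$. By convexity of $\Psi$, as $s\to\infty$,
\[
\ln\E[e^{sY};G<g-\delta]\le b\psi((g-\delta)s)\le(1-\delta/g+o(1))\Psi(s).
\]
So $\psi_\delta(s)\ge\psi(s)-\ln2$ for large $s$, and therefore $\psi_\delta\ge\Psi-C_\delta$ on $[0,\infty)$.

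Fix $y>0$ and apply Cram\'er's theorem \cite{DZ} to the law of $Y$ conditioned on $G\ge g-\delta$. The probability that $\xi_0\le\delta$ and $\sum_xY_x>(1-\delta)yn_m$ is at least $\exp[-n_m(I(y)+C_\delta+o(1))]$ as $m\to\infty$. This event is independent of $\mathcal E$. By \eqref{eq:skel},
\[
\PP\big(u_k>(1-C\delta)\,kg_k(bg)^{m-1}y\big)\ge\exp\big[-kb^{m-1}(I(y)+C_\delta+o(1))\big].
\]
Choose $y_0$ with $C_\delta\le\delta I(y_0)$, and apply this to a finite $\delta$-net of $[y_0,bgy_0]$ on the logarithmic scale. Since $b^{m-1}I(y)=I((bg)^{m-1}y)$ and $I$ is continuous, letting $\delta\to0$ proves \eqref{eq:tail}.

\paragraph{Proof of \eqref{eq:max}.} Let $y_N=kg_kI^{-1}(k^{-1}\ln N)$ and fix $0<\delta<1$. By \eqref{eq:tail} and convexity of $I$, for large $N$,
\[
\PP(u_k>(1+\delta)y_N)\le N^{-1-\delta/2},\qquad \PP(u_k>(1-\delta)y_N)\ge N^{-1+\delta/2}.
\]
By part (b) it suffices to study $f$, and we may take $a$ as small as we like.

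Let $X$ count the nodes of degree $k$ that have no collision to depth $R+1$ and have $f_i>(1-\delta)y_N$. By (P1), $\E X\ge cN^{\delta/2}$ and $\E X^2\le(1+o(1))(\E X)^2+D\,\E X$. For small $a$ we have $D\ll N^{\delta/2}$, so $X>0$ whp. A union bound shows that whp no such collision-free node has $f_i>(1+\delta)y_N$.

It remains to treat nodes with a collision. By \eqref{eq:unroll}, their $f_i$ is at most $C\max Y_e^t$. The maximum is over pairs $(e,t)$, with $e$ clean or $t=0$, such that the ball of radius $4R$ around $e$ contains a cycle. Explore the descendants of $e$ first and the rest of the ball afterwards. This bounds the expected number of such pairs with $Y_e^t>y$ by $CRD^2\,\PP(Y>y)$. Since $\PP(Y>y)\le e^{-\psi^*(y)}$, whp all these $f_i$ are at most $C(a\ln N)^{1/\theta}$, with $C$ independent of $a$. For small $a$ this is less than $y_N$.\qed

\section{Localised phase}\label{sec:loc}

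On the finite graph, let $G_e(z_0)$ be the limit of the first recursion in \eqref{eq:msg}, started from $0$. For $z_0\ge\lame$ it exists and is at most $g(z_0)$. Let $Z_n(e)$ be the sum \eqref{eq:Gamma}, taken over the depth-$n$ descendants of $e$. The next lemma is proved in Appendix~\ref{app:paths}.

\begin{lemma}\label{lem:paths}
If $z_0\ge\lame$ and $\Gamma(z_0)<1$, there is $\eta<1$ such that whp $Z_n(e)\le(\ln N)^4\eta^n$ for all $e$ and all $n\ge0$.
\end{lemma}

Suppose that at some $z$ the first equation in \eqref{eq:msg} has a positive solution, that $G_i>0$, and that the path sums $Z_n(e)$ are summable in $n$. Then the second equation is solved by its Neumann series. By \eqref{eq:lin} and \eqref{eq:pos}, we get $\lambda_1<z$ and
\begin{equation}\label{eq:res}
(z-J)^{-1}_{ij}=G_i\sum_{\text{non-backtracking walks }i\to j}\ \prod_{e}K_eG_e .
\end{equation}
In particular, if $\Gamma(\lame)\le1$ then $\lambda_1<z_0$ whp for every fixed $z_0>\lame$.

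\subsection{Typical largest eigenvalue}

\paragraph{Lower bound.} Consider a $b$-ary subtree with generations $1,\dots,n$, in which the edges between generations $n-j$ and $n-j+1$ have weights at least $1-(2j)^{-4}$. By \eqref{eq:K} and (P1), a given node of degree $\Delta$ is the root of such a subtree with probability at least $e^{-Cb^n}$. This exceeds $N^{-1/2}$ if $n=\lfloor\ell\rfloor-C'$ with $C'$ large. The second moment argument used for \eqref{eq:max} shows that one exists whp.

Take the test vector equal to $b^{-i/2}\sin(\pi i/(n+1))$ in generation $i$. For unit weights its Rayleigh quotient is $2\sqrt b\cos(\pi/(n+1))$. The actual weights lower it by at most $C\sum_jj^{-4}j^2/n^3=O(n^{-3})$. So whp
\begin{equation}\label{eq:liflow}
\lambda_1\ge2\sqrt b\cos\frac{\pi}{\ell-C}.
\end{equation}
This holds in every phase, and it settles the critical case of Theorem~\ref{thm:loc}. From now on $\Gamma(\lame)<1$.

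\paragraph{Islands.} Choose $0<\delta_0\le1/2$ such that $r(\Delta)\PP(K\ge1-\delta_0)<1$. An edge is \emph{heavy} if its weight is at least $1-\delta_0$. A node is \emph{full} if it has $\Delta$ heavy edges. It is \emph{deep} if all nodes within distance $m$ of it are full. An \emph{island} is a connected component of the set of deep nodes.

Let $T$ be a set of $o(N)$ full nodes, and let $T'$ consist of $T$ and its neighbours. By (P3) with $\delta=1/5$, at least $(\Delta-6/5)|T|$ edges meet $T$. They are all spanned by $T'$, so
\begin{equation}\label{eq:grow}
|T'|\ge\tfrac32|T| .
\end{equation}

\begin{lemma}\label{lem:isl}
If the constant $m$ is large enough, then whp no connected set of $n$ nodes, with $R/2\le n\le\ln^2N$, contains $n/2$ or more deep nodes. In particular, every island has fewer than $R/2$ nodes.
\end{lemma}
\begin{proof}
A connected set of $n$ nodes with a marked subset is specified by a starting node and one of at most $C^n$ lists of exploration instructions. Follow the instructions, and then explore to distance $m$ from the marked nodes. If at least $n/2$ nodes are marked and they are all deep, \eqref{eq:grow} shows that this finds at least $\frac12(3/2)^mn-n$ new nodes. Each of them has degree $\Delta$ and is reached by a heavy edge. For each new node this has conditional probability at most some $p_0<1$. The union bound $N\sum_{n\ge R/2}C^np_0^{(3/2)^mn/2-n}$ tends to zero for large $m$.
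\end{proof}

The next lemma shows that only the sizes of the islands matter.

\begin{lemma}\label{lem:cap}
There are $C_*>0$ and $\eta_1<1$ such that the following holds whp. Let $\CC$ be any union of islands, and suppose that each island outside $\CC$ has at most $n$ nodes, $n\ge1$. Let $J'$ be $J$ with the nodes of $\CC$ deleted, and put
\[
z=2\sqrt b\cos\tau,\qquad \pi/\tau=\log_bn+C_* .
\]
Then $\lambda_1(J')<z$, and for all $i$ and all $t\ge0$,
\begin{equation}\label{eq:decay}
\sum_{j:\ \mathrm{dist}(i,j)\ge t}(z-J')^{-1}_{ij}\le(\ln N)^5\eta_1^{\,t}.
\end{equation}
\end{lemma}
\begin{proof}
We take $\delta>0$ small in terms of $m$ and of the $\eta$ given by Lemma~\ref{lem:paths} at $z_0=\lame$. We then take $C_*$ large, so that $\tau\le\pi/C_*$ is small in terms of $\delta$.

Write $x_e=\sqrt b\,G_e$ and $\Phi(y)=1/(2\cos\tau-y)$. Iterate the first equation in \eqref{eq:msg} from $0$, keeping $x_e=0$ on edges that end in $\CC$. We show by induction that every iterate is at most $1+\delta$. The iterates increase, so an iterate $x\le1+\delta$ satisfies
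\begin{equation}\label{eq:sub}
x_e\le\Phi\Big(\frac1b\sum_{e'}K_{e'}^2x_{e'}\Big).
\end{equation}
Steps 1--4 deduce from \eqref{eq:sub} that $x\le1+2\delta/3$. The next iterate is then at most $\Phi(1+2\delta/3)\le1+\delta$.

\emph{Step 1: stopped edges.} Call $e$ \emph{stopped} if it ends in $\CC$, or if $e$ or one of its descendants to depth $2m+1$ has fewer than $b$ heavy children. For an edge with fewer than $b$ heavy children, the argument of $\Phi$ in \eqref{eq:sub} is at most $(1+\delta)(1-\delta_0/b)$. Propagate this bound upwards through at most $2m+1$ steps. At $\delta=\tau=0$ the result is strictly less than $1$. By continuity, every stopped edge has $x_e\le1-c_m$, for some $c_m>0$ and all small $\delta,\tau$.

\emph{Step 2: the stopped tree.} Let $e$ be clean, and follow its descendants until they are stopped. In the resulting tree every internal edge has $b$ children. An edge lying $m+1$ steps below an edge that is not stopped ends at a deep node. So the internal edges below any given edge of depth $m+1$ end in a single island outside $\CC$. That island has fewer than $R/2$ nodes and $e$ is clean, so the tree ends before depth $R$. It has at most $C_mn$ leaves.

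\emph{Step 3: clean edges.} Let $X(t)=\sin(t\tau)/\sin((t+1)\tau)$ for $t\ge0$ with $s:=\pi/\tau-t-1>0$. Then
\[
\Phi(X(t))=X(t+1),\qquad \frac t{t+1}\le X(t)\le1+\frac1s,\qquad \frac{X''}{X'}=2\tau\cot(s\tau)\le\frac2s .
\]
Also $X'>0$. Hence $y\mapsto X(\log_by)$ is increasing and concave as long as $s\ge2/\ln b$.

Give each leaf of the stopped tree the value $y=b^{1/c_m}$, and give each internal edge the sum of its children's values. At the leaves, $x\le1-c_m\le X(\log_by)$. If this bound holds for the children $e''$ of an edge $e'$, then \eqref{eq:sub} and Jensen's inequality give
\[
x_{e'}\le\Phi\Big(\frac1b\sum_{e''}X(\log_by_{e''})\Big)\le\Phi\big(X(\log_by_{e'}-1)\big)=X(\log_by_{e'}).
\]
All values satisfy $\log_by\le\log_bn+C_m'$. For large $C_*$ we therefore have $s\ge10/\delta$ throughout, which justifies the use of concavity. It also gives $x_e\le1+\delta/10$.

\emph{Step 4: all edges.} By (P2), at most two of the $b^2\ge4$ possible grandchildren of an edge are not clean. Moreover $\Phi(1+w)\le1+w+C(\delta^2+\tau^2)$ for $0\le w\le2\delta$. Two applications of \eqref{eq:sub} give
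\[
x_e\le1+\frac\delta2+\frac\delta{10}+C(\delta^2+\tau^2)\le1+\frac{2\delta}3 .
\]
This closes the induction. From now on $x\le1+\delta$ denotes the limit of the iterates.

\emph{Step 5: comparison with the band edge.} Let $x_e^\circ=\sqrt b\,G_e(\lame)\ge1/2$, computed for $J$. Suppose that $w=\max_e(x_e-x_e^\circ)\ge4\delta$. At a maximising edge, $x_e^\circ\le1-3\delta$. Subtracting the two fixed point equations there gives
\[
w\le x_ex_e^\circ(\tau^2+w)\le(1-2\delta)(\tau^2+w).
\]
This is impossible when $\tau<\delta$. Hence $x\le(1+8\delta)x^\circ$.

By Lemma~\ref{lem:paths}, the path sums of $J'$ at $z$ therefore decay at rate $\eta_1=(1+8\delta)\eta<1$. Also $0<G_i\le C$, because $\Delta/\sqrt b<2\sqrt b$. Both claims now follow from \eqref{eq:res}.
\end{proof}

Taking $\CC=\emptyset$ and $n=\ln N$ gives $\lambda_1<2\sqrt b\cos(\pi/(\ell+C_*))$. Together with \eqref{eq:liflow}, this proves \eqref{eq:lif}.

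\subsection{Support of the top eigenvector}

In this subsection we normalise $\|v\|=1$. We first confine $v$ to small blocks whose top eigenvalue is almost $\lambda_1$. We then show that there are few such blocks.

\paragraph{Decay away from the large islands.} Let $\CC$ be the union of the islands with more than $\beta\ln N$ nodes. By \eqref{eq:liflow}, we can fix $\beta>0$ so small that Lemma~\ref{lem:cap} with $n=\beta\ln N$ gives $z\le\lambda_1-\ell^{-3}$.

Let $\varphi\ge0$ be a top eigenvector of any principal submatrix of $J$, with eigenvalue at least $z$. Solving the eigenvalue equation outside $\CC$ gives, entrywise, $\varphi\one_{\CC^c}\le(z-J')^{-1}\one_{\CC^c}J(\varphi\one_\CC)$. By \eqref{eq:decay} and Schur's test,
\begin{equation}\label{eq:away}
\|\varphi\one_{\{\mathrm{dist}(\cdot,\CC)>t\}}\|\le(\ln N)^6\eta_1^{\,t}\,\|\varphi\one_\CC\|\qquad(t\ge0).
\end{equation}

\paragraph{Blocks.} Let $L=\lfloor C_1\ln\ln N\rfloor$. A \emph{block} is a connected component of the set of nodes within distance $L$ of $\CC$. A block contains at most $R$ nodes of $\CC$. Otherwise we could join its islands one at a time, by paths with at most $2L\le\beta\ln N$ inner nodes, until more than $R$ nodes of $\CC$ had been collected. The resulting connected set would contradict Lemma~\ref{lem:isl}. So a block has at most $R\Delta^{L+1}\le(\ln N)^C$ nodes.

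Let $\lambda_U$ be the top eigenvalue of $J$ restricted to the block $U$. Distinct blocks are not adjacent. The eigenvalue equation for $v$ and \eqref{eq:away} therefore give
\[
\sum_U(\lambda_1-\lambda_U)\|v\one_U\|^2\le\sum_U(v\one_U,Jv\one_{U^c})\le\Delta(\ln N)^6\eta_1^{\,L}.
\]
Call $U$ \emph{resonant} if $\lambda_U\ge\lambda_1-(\ln N)^{-C_2}$, where $C_2\ge1$ is fixed below. If $C_1$ is large in terms of $C_2$, the resonant blocks carry all but $1/\ln N$ of $\|v\|^2$.

Let $U$ be resonant, with unit top eigenvector $\varphi\ge0$. By \eqref{eq:away} with $t=0$, some node of $\CC\cap U$ has $\varphi\ge(\ln N)^{-8}$. By \eqref{eq:grow} and Lemma~\ref{lem:isl}, the nearest node $j=j(U)$ that is not full lies within distance $m+\log_{3/2}R+1$ of it. For large $C_1$, the node $j$ and its neighbours belong to $U$. A shortest path to $j$ consists of heavy edges, and along each of them $\varphi$ drops by at most a factor $2\Delta$. Hence
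\begin{equation}\label{eq:phij}
\varphi_j\ge(\ln N)^{-C_3},
\end{equation}
where $C_3$ does not depend on $C_1$ or $C_2$. We set $C_2=2C_3+1$.

\paragraph{A move that preserves the ensemble.} Take any node $j$ and another node $j'$ of degree $\Delta$. Exchange the $k_j$ half-edges of $j$ with the first $k_j$ half-edges of $j'$, and resample the weights of all edges at $j$ and $j'$. In the pairing model, the new matrix $\tilde J$ has the same law as $J$. Let $\lambda_1^{jj'}$ be its top eigenvalue.

Only rows and columns $j,j'$ change, and all entries are non-negative. Testing with $v$ gives $\lambda_1-\lambda_1^{jj'}\le2\Delta(v_j^2+v_{j'}^2)$. The two eigenvalues have equal means, so
\[
\E(\lambda_1^{jj'}-\lambda_1)_+=\E(\lambda_1-\lambda_1^{jj'})_+\le2\Delta\,\E(v_j^2+v_{j'}^2).
\]
Choose $j'$ uniformly among the nodes of degree $\Delta$ and sum over $j$. The right side sums to $O(1)$. By Markov's inequality, whp
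\begin{equation}\label{eq:budget}
\sum_j\E\big[(\lambda_1^{jj'}-\lambda_1)_+\,\big|\,J\big]\le\ln N .
\end{equation}

\paragraph{Each resonant block contributes to \eqref{eq:budget}.} Let $U$ be resonant and $j=j(U)$, and fix a small constant $\delta_1\le\delta_0/2$. With conditional probability at least $c$, the node $j'$ is at distance at least $2$ from $U$, and all its new weights are at least $1-\delta_1$. On this event $j'$ inherits the neighbours of $j$ and has $\Delta-k_j$ further neighbours outside $U$.

Move the entry $\varphi_j$ from $j$ to $j'$, and call the resulting vector $\tilde\varphi$. Only weights above $1-\delta_1$ can have decreased, and $\sum_lK_{jl}\varphi_l=\lambda_U\varphi_j$. So
\[
(\tilde\varphi,(\tilde J-\lambda_U)\tilde\varphi)\ge-C\delta_1\varphi_j^2 .
\]
Since $j$ was not full, $j'$ has a neighbour $l$ with $((\tilde J-\lambda_U)\tilde\varphi)_l\ge\delta_0\varphi_j/2$. If $k_j<\Delta$, take one of the further neighbours. Otherwise take the endpoint of an edge of $j$ that was not heavy.

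Adding $\delta_0\varphi_j/(2\Delta)$ to the entry $l$ of $\tilde\varphi$ raises the quadratic form by at least $\delta_0^2\varphi_j^2/(4\Delta)$. For small $\delta_1$, this and \eqref{eq:phij} give
\[
\lambda_1^{jj'}\ge\lambda_U+c\varphi_j^2\ge\lambda_1+(\ln N)^{-C_2}.
\]
Thus each resonant block contributes at least $c(\ln N)^{-C_2}$ to \eqref{eq:budget}, and there are at most $C(\ln N)^{C_2+1}$ of them. Their union has at most $(\ln N)^C$ nodes. This completes the proof of Theorem~\ref{thm:loc}.\qed

\section{Application: truncated Poisson graphs}\label{sec:app}

By \eqref{eq:Gbounds}, the condition $\bar b\,\E K>2\sqrt b$ is sufficient for the extended phase. An example is any unweighted ensemble in which both degrees $6$ and $7$ occur and no others do.

For the localised phase we can improve on \eqref{eq:Gbounds}. A node with $n$ children has $G(\lame)\le\sqrt b/(2b-n)$. With $n=k-1$ and $k\sim r$, this gives
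\[
\Gamma(\lame)\le\E K\ \sqrt b\ \E\frac{n}{2b-n}\le\sqrt b\,\Big(\frac{\E n}{2b}+\frac{\E n^2}{2b^2}\Big).
\]
The main examples of \cite{SVK} have Poisson degrees of parameter $4$, truncated at $\Delta=16$. Then $\E n\le4$ and $\E n^2\le20$, so $\Gamma(\lame)<0.69$ for every admissible weight distribution. These examples are localised.

For unit weights, $\lambda_1$ therefore tends to $2\sqrt{15}\approx7.746$, whereas the value given in \cite{SVK} for $N\to\infty$ is $5.254$. For weights uniform on $[1,3]$, the limit is $6\sqrt{15}\approx23.24$, against $10.84$. This does not contradict the diagonalisations reported there. The approach to the limit is governed by $\ell=\log_{15}\ln N$, which is still about $1$ at $N=10^6$.

\section{Conclusions}\label{sec:concl}

For positive weights, the single number $\Gamma(2\sqrt b)$ decides the nature of the top eigenpair. If it exceeds one, the cavity solution is accurate at every node, and the eigenvalue alone fixes the exponent of the largest components. If it is less than one, the eigenvalue is set by rare, nearly regular regions. Its leading correction depends only on the maximal degree and the largest weight, and the eigenvector occupies polylogarithmically many nodes.

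Several questions remain. Our proofs use positivity throughout and do not cover the signed weights allowed in \cite{KTW,SVK}. We do not describe the eigenvector at $\Gamma(2\sqrt b)=1$. We have not shown that the periodic factor in $I$ is non-constant. Finally, we expect the localised eigenvector to sit on a single island, but our argument gives only polylogarithmically many.

\appendix

\section{The spectral gap}\label{app:gap}

We prove Lemma~\ref{lem:gap}. Put $\sigma=(\Lambda-\lame)/4$. By \eqref{eq:lower}, whp $\lambda_1\ge\lame+3\sigma$.

\paragraph{Small sets.} We use an orientation argument from \cite{Hayes,DM}. Take $\alpha$ from (P3) with $\delta=\sigma/\sqrt b$, and let $|S|\le\alpha N$. By Hall's theorem, each edge inside $S$ can be split between its endpoints so that every node receives a total share of at most $1+\delta$. For the share given to $i$, use $2|x_ix_j|\le\sqrt b\,x_i^2+x_j^2/\sqrt b$. Summing over edges gives
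\begin{equation}\label{eq:small}
\|J|_S\|\le\frac\Delta{\sqrt b}+(1+\delta)\Big(\sqrt b-\frac1{\sqrt b}\Big)\le\lame+\sigma .
\end{equation}

Suppose that $\varphi\ge0$, $\|\varphi\|^2=N$ and $(\varphi,J\varphi)\ge(\lame+2\sigma)N$. Let $S$ be the set of its $\lfloor\alpha N\rfloor$ largest entries. By \eqref{eq:small}, $\sigma N\le3\Delta\sqrt N\,\|\varphi\one_{S^c}\|$. Some entry outside $S$ is then at least $\sigma/(3\Delta)$, so
\begin{equation}\label{eq:spread}
\varphi_i\ge\sigma/(3\Delta)\quad\text{at $\lfloor\alpha N\rfloor$ or more nodes.}
\end{equation}
Taking $\varphi=v$ gives $(v,\one)\ge cN$.

\paragraph{Large sets.} We use the following theorem of Bollob\'as and Riordan \cite[Theorem~2]{BR}. Let $p$ give positive mass to degrees at least $3$, and let $\rho$ be the survival probability of the associated branching process. For each $\epsilon>0$ there is $\delta>0$ with the following property. Suppose that $1/N<\delta$ and $\sum_kk|N_k/N-p(k)|<\delta$, where $N_k$ is the number of nodes of degree $k$. Then in the pairing model, except with probability at most $2e^{-\delta N}$, the largest component has size within $\epsilon N$ of $\rho N$, and the second largest has size less than $\epsilon N$.

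We apply it with $\epsilon=\alpha/2$, following an idea of \cite{LM}. Delete $\lfloor c_0N\rfloor$ uniformly chosen edges. Given the deleted half-edges, what remains is a uniform pairing, and for small $c_0$ the theorem applies to it. For small $c_0$, any prescribed set of at most $c_0N$ edges is among those deleted with probability at least $e^{-\delta N/2}$. Hence whp \emph{no} set of at most $c_0N$ edges reduces the largest component to $(\rho-\alpha/2)N$ nodes or fewer.

Now take two disjoint sets of $\lfloor\alpha N\rfloor$ nodes in the largest component. Separating them would leave only components of size at most $(\rho-\alpha+o(1))N$. By Menger's theorem, whp any two such sets are therefore joined by at least $c_0N$ edge-disjoint paths. At most $c_0N/4$ of these paths are longer than $T=2\Delta/c_0$. For small $K_0>0$, whp at most $c_0N/4$ of them contain a weight below $K_0$.

\paragraph{The gap.} We may assume $\lambda_2\ge\lame+2\sigma$, since otherwise the gap is at least $\sigma$. By \eqref{eq:small}, eigenvectors for $\lambda_1$ and $\lambda_2$ vanish outside the largest component. By the Perron--Frobenius theorem, the second one changes sign. Let $\varphi$ and $\varphi'$ be its positive and negative parts, each normalised to squared norm $N$. Both have Rayleigh quotient at least $\lambda_2$, so both satisfy \eqref{eq:spread}.

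Put $P=J/\lambda_1$, so that $\|P\|=1$. The paths found above give
\[
\sum_{t\le T}(\varphi',P^t\varphi)\ge\frac{c_0N}2\Big(\frac\sigma{3\Delta}\Big)^2\Big(\frac{K_0}\Delta\Big)^T .
\]
On the other hand, $(\varphi',\varphi)=0$ and $\|(1-P)\varphi\|^2\le2(\varphi,(1-P)\varphi)\le2(\lambda_1-\lambda_2)N$. The same sum is therefore at most $T^2N\sqrt{2(\lambda_1-\lambda_2)}$. So $\lambda_1-\lambda_2\ge c$.\qed

\section{Uniform decay of the path sums}\label{app:paths}

We prove Lemma~\ref{lem:paths}. Fix $\eta_0$ with $\max(\Gamma(z_0),1/\sqrt b)<\eta_0<1$. Cut $\TT$ into layers of $n_0$ generations. Within each layer, compute $\hat G$ by the first recursion in \eqref{eq:msg}, with boundary value $g(z_0)$ on the last generation. Then $\hat G\ge G$. This remains true for the messages $G_e(z_0)$ of the finite graph, since they are at most $g(z_0)$.

At height $j$ above the boundary, $\hat G-G$ is at most the total weight of the closed walks that reach the boundary. This weight is largest for the $b$-ary tree with unit weights at $z=\lame$, where it equals $1/(\sqrt b\,(j+1))$. Since $G\ge1/z_0$, the product of the ratios $\hat G/G$ along a path through one layer is at most $Cn_0^{C}$.

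For $|x|=n_0$, put $A_x=\eta_0^{-n_0}\prod_{o<y\le x}K_y\hat G_y$, and let $S=\sum_xA_x$. Then $A_x\le1$, the variable $S$ is bounded, and
\[
\E S\le Cn_0^C\eta_0^{-n_0}\,\E Z_{n_0}(z_0)\le\tfrac12
\]
for large $n_0$. So we can choose $B>1$ with $\E B^S\le B$.

Define $W_0=1$ and $W_{j+1}=\sum_xA_xW_j^{(x)}$, with independent copies $W_j^{(x)}$ built from the layers below $x$. Then $Z_{jn_0}\le\eta_0^{jn_0}W_j$. Since $A_x\le1$, Jensen's inequality gives
\[
\E B^{W_{j+1}}\le\E\big[(\E B^{W_j})^{S}\big].
\]
By induction, $\E B^{W_j}\le B$ for all $j$.

By (P1) and a union bound, whp $Z_n(e)\le CM\eta_0^n$ for all clean $e$ and all $n\le R$. For an arbitrary $e$, split each walk at its first clean edge. By (P2) and $g(z_0)<\eta_0$, we get $Z_n(e)\le C(\ln N)^3\eta_0^n$ for $n\le R$. Finally, $\max_eZ_n(e)$ is submultiplicative in $n$, and $(C\ln^3N)^{1/R}\to1$. The lemma follows for any $\eta\in(\eta_0,1)$.\qed

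\end{document}
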